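\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gw}{\mathfrak w}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
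\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[$BV$ Solutions for Systems with Fading Memory]
{$BV$ Solutions for Hyperbolic Systems of Conservation Laws with Fading Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global entropy solutions are constructed for strictly hyperbolic
$n\times n$ systems $u_t+(F(u)+K*G(u))_x=0$ with an exponentially
fading, linearly dissipative memory, for all small initial data in
$BV$. The fluxes $F$ and $G$ are independent, and neither genuine
nonlinearity nor a convex entropy is assumed. The bound on the total
variation and the $L^1$ Lipschitz constant are uniform in time and in
the relaxation time $\ep$ of the kernel. As $\ep\to0+$, the solutions
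with integrable data converge to the Bianchini--Bressan solution of the
equilibrium system. The results apply to one-dimensional nonlinear
viscoelasticity and to its elastic limit.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

This paper concerns the system of conservation laws with memory
\be\label{sys}
u_t+F(u)_x+\int_0^tK(t-s)\,G(u(s))_x\,ds=0,\qquad x\in\R,
\ee
with initial data
\be\label{data}
u(0,x)=u_0(x)\in BV(\R;\R^n).
\ee
Here $F,G:\R^n\to\R^n$ are smooth, $F(0)=G(0)=0$, and $K(t)$ is an
$n\times n$ matrix. The main example is the motion of a viscoelastic
bar with strain $u_1$ and velocity $u_2$:
\be\label{visco}
\pa_tu_1-\pa_xu_2=0,\qquad
\pa_tu_2-\pa_x\Big(\varphi(u_1)-\int_0^tk(t-s)\psi(u_1(s))\,ds\Big)=0 .
\ee
Small smooth data for \eqref{visco} stay smooth \cite{RHN}, but steep
data produce shocks \cite{D86}. One then asks whether weak solutions
exist for all time, and whether they tend to the motion of an elastic
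bar when the memory becomes short.

For a scalar equation with $G=F$, Chen--Christoforou \cite{CC} answered
both questions in $BV$. The condition $G=F$ allows one to turn the
memory into a lower order term, following MacCamy \cite{MC}. The same
restriction is made in the $L^\infty$ theories of \cite{CD,D88,NRT},
which rest on compensated compactness. For systems with a nonlocal
source, Christoforou \cite{Ch} obtained global $BV$ solutions under a
damping condition which makes the total variation integrable in time.
This cannot hold for general data in \eqref{sys}, since
$u(t,\pm\infty)$ is conserved. The $BV$ theory of Dafermos \cite{D13}
for relaxation systems requires localized data and is not uniform in
the relaxation time. Uniform $BV$ bounds are known for special
relaxation systems \cite{AG,BS}, for the semilinear Jin--Xin model
\cite{Bi}, and for viscous approximations \cite{BB,HJ}; see also
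\cite{Bo} for a recent kinetic construction in gas dynamics. To our
knowledge, no such bound has been available for \eqref{sys} with
$n\ge2$ and general $F$, even when $G=F$. The difficulty is that
\eqref{sys} has its own shocks on short scales, while on long scales
it behaves like a different hyperbolic system with a nonlinear,
nonlocal viscosity.

We now list the assumptions. They involve only the kernel and the
linearization at $u=0$. Set $A=DF$, $B=DG$, $A_0=A(0)$, $B_0=B(0)$, and
\[
\hat K(\tau)=\int_0^\infty e^{-\tau t}K(t)\,dt,\qquad
M(\tau)=A_0+\hat K(\tau)B_0,\qquad f=F+\hat K(0)G .
\]
Thus $f$ is the equilibrium flux, and $Df(0)=M(0)$.

\smallskip
(A1) $K\in C^2([0,\infty))$, and $K,K',K''$ decay exponentially.

(A2) Each of $A_0$ and $M(0)$ has $n$ distinct, real, nonzero
eigenvalues, denoted by $a_j$ and $\lambda_j$ respectively.

(A3) If $\re\tau\ge0$ and $\xi\in\R$, then $\det M(\tau)\ne0$, and
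$\det(\tau+i\xi M(\tau))\ne0$ unless $\tau=\xi=0$.

(A4) The numbers $\beta_j=\lambda_j\,l_j\cdot M'(0)r_j$ are positive,
where $l_j,r_j$ are dual bases of eigenvectors of $M(0)$. So are the
diagonal entries $d_j$ of $-K(0)B_0A_0^{-1}$ in an eigenbasis of $A_0$.

\smallskip
Conditions (A3)--(A4) express strict dissipativity in the sense of
Shizuta--Kawashima \cite{SK}: long waves decay at the rate
$\beta_j\xi^2$, and short waves at the rate $d_j$. They hold for
\eqref{visco} under the usual sign conditions. They also hold when
$G=F$ and $K$ is a nonzero scalar kernel whose resolvent is
nonnegative, nonincreasing and integrable, as in \cite{CC}. Both facts
are checked in Section 4.

We approximate \eqref{sys}--\eqref{data} by
\be\label{vis}
u^\nu_t+\big(F(u^\nu)+K*G(u^\nu)\big)_x=\nu\,(u^\nu+K_1*u^\nu)_{xx},
\qquad K_1=KB_0A_0^{-1},
\ee
where $u^\nu(0)$ is the mollification of $u_0$ on the scale $\nu$. For
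$G=F$ this is the viscosity used in \cite{CC}. Let $R$ be the resolvent
of $K_1$, so that $R+K_1*R=-K_1$. Since $I+\hat K_1=MA_0^{-1}$ is
invertible for $\re\tau\ge0$, the functions $R,R',R''$ decay
exponentially by the Paley--Wiener theorem \cite{GLS}. With
$K_2=K+R*K$, equation \eqref{vis} is equivalent to
\be\label{res}
u_t+R*u_t+\big(F(u)+K_2*\tilde G(u)\big)_x=\nu u_{xx},\qquad
\tilde G=G-B_0A_0^{-1}F=O(|u|^2).
\ee

We call $u\in C([0,\infty);L^1_{loc})\cap L^\infty(0,\infty;BV)$ an
\emph{entropy solution} if it satisfies \eqref{sys}--\eqref{data} in
the sense of distributions, $(K*G(u))_x\in L^\infty$, and
\be\label{ent}
\mathsf S(u)_t+\mathsf Q(u)_x+D\mathsf S(u)\,(K*G(u))_x\le0
\ee
whenever $\mathsf S$ is smooth and convex and
$D\mathsf Q=D\mathsf S\,DF$. Let
\[
\mathcal D=\{u_0:\ \|u_0\|_{L^\infty}+TV\{u_0\}\le\delta_0\}.
\]
In the three theorems below we assume (A1)--(A4). The positive
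constants $\delta_0,c,C$ depend only on $F,G,K$.

\begin{thm}\label{thm1}
If $u_0\in\mathcal D$ and $0<\nu\le c$, then \eqref{vis} has a smooth
solution for $0\le t\le c/\nu$, with $TV\{u^\nu(t)\}\le C\,TV\{u_0\}$.
As $\nu\to0$, these solutions are precompact in
$C([0,\infty);L^1_{loc})$. Each limit $u$ is a global entropy solution
of \eqref{sys}--\eqref{data}, and for all $t,s\ge0$
\be\label{bounds}
\begin{gathered}
\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C\,TV\{u_0\},\qquad
TV\{u(t)\}\le C\,TV\{u_0\},\\
\|u(t)-u(s)\|_{L^1}\le C\,TV\{u_0\}\,|t-s| .
\end{gathered}
\ee
\end{gathered}
\end{thm}

\begin{thm}\label{thm2}
One can choose such a limit for each $u_0\in\mathcal D$ in such a way
that any two of them satisfy
\be\label{lip}
\|u(t)-v(t)\|_{L^1}\le C\,\|u_0-v_0\|_{L^1}\qquad\text{for all }t\ge0 .
\ee
Moreover, the shocks fade exponentially: every limit splits as
$u=\bar u+w$ with
\be\label{split}
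\|\bar u_x(t)\|_{W^{4,\infty}}
+e^{ct}\big(\|w(t)\|_{L^1}+TV\{w(t)\}\big)\le C\,TV\{u_0\}.
\ee
\end{thm}

Next let $K_\ep(t)=\ep^{-1}K(t/\ep)$, which tends to a Dirac mass. The
formal limit of \eqref{sys} is
\be\label{eq}
u_t+f(u)_x=0 .
\ee
We denote by $S_t$ the semigroup constructed for \eqref{eq} by
Bianchini--Bressan \cite{BB}.

\begin{thm}\label{thm3}
For $u_0\in\mathcal D$ and every $\ep>0$, problem
\eqref{sys}--\eqref{data} with kernel $K_\ep$ has a global vanishing
viscosity solution $u^\ep$ satisfying \eqref{bounds}--\eqref{lip}, with
$\delta_0$ and $C$ independent of $\ep$. As $\ep\to0+$, the family
$u^\ep$ is precompact in $C([0,\infty);L^1_{loc})$, and each limit is a
weak solution of \eqref{eq} whose shocks satisfy the Liu condition
\cite{Liu}. If also $u_0\in L^1$, then $u^\ep(t)\to S_tu_0$ in
$L^1_{loc}$ for every $t\ge0$.
\end{thm}

In Section 2 we bound the linearized evolution in $L^1$. That strategy
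is taken from \cite{BB}, as is the distinction between transversal
interactions and interactions within one family. Our bound for the
latter is a nonlocal version of the area estimate of \cite{BB2,BB}. In
place of the center manifold decomposition of \cite{BB}, we diagonalize
the linearized flux as an operator. The resulting scalar equations are
nonlocal and have no maximum principle. We recover one by embedding a
solution in a Hilbert space valued family of corrected translates,
whose norm satisfies a Harnack inequality. The resulting estimate is
used twice, on the scale of the viscosity and on the scale of the
memory. Section 3 contains the proof of Theorem \ref{thm2}. In Section
4 we identify the limit $\ep\to0$ and verify the assumptions in the
examples.

\section{Proof of Theorem \ref{thm1}}

We write $p=(t,x)$ and $|p|=|t|+|x|$. The norm of $L^1(\R^2)$ is
$\|\cdot\|_1$, and that of $L^1(\R)$ is $\|\cdot\|_{L^1}$. Solutions of
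linear Cauchy problems are extended by zero to $t<0$. An initial value
$z_0$ is counted as a source $z_0\,\delta_{t=0}$ of norm
$\|z_0\|_{L^1}$. For fixed $\nu$, equation \eqref{res} is a semilinear
parabolic system, and its solution stays smooth, with $x$-derivatives
in $L^1$, as long as it is bounded. So only a priori estimates are at
issue.

The symbol of a convolution is its action on $e^{\tau t+i\xi x}$. We
shall often use the following form of the Paley--Wiener theorem.

\smallskip
(PW) Suppose that a symbol is analytic in the tube
$\{\re\tau>-2\gamma,\ |\im\xi|<2\gamma\}$ and has $L^2$ norm at most
$N$ on each plane where $\re\tau$ and $\im\xi$ are constant. Then its
kernel vanishes for $t<0$ and has norm at most $C_\gamma N$ in
$L^1(e^{\gamma|p|}dp)$.

\subsection{A Calculus of Operators}
Fix $\gamma>0$, a norm $|\cdot|_*\le\frac\gamma4|\cdot|$ on $\R^2$, and
a function $u$ whose gradient is uniformly locally integrable. A
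\emph{current} is a pair $J=(J^0,J^1)$ of scalar or vector functions.
Set $\dv J=\pa_tJ^0+\pa_xJ^1$ and
\[
\gw_J(p)=\iint e^{-2|p-q|_*-2|p-r|_*}\,
\big|u_t(r)\otimes J^0(q)+u_x(r)\otimes J^1(q)\big|\,dq\,dr .
\]
This quantity vanishes if $u$ is a traveling wave of speed $\sigma$ and
$J^1=\sigma J^0$.

A \emph{gauge} is a function $\gn\in L^1(\R^2)$ with
$0\le\gn(p)\le e^{|p-q|_*}\gn(q)$ for all $p,q$. The notation $O(\gn)$
refers to a pointwise bound. A function is \emph{tempered} if it has a
majorant which satisfies the same inequality and is integrable against
$\chi_N(t)=(1+e^{t/N})^{-1}$ for every $N>0$.

For a linear operator $\cT$, let $\|\cT\|$ be the infimum of
$\int e^{\gamma|p|}d\omega$ over the measures $\omega$ such that
$|\cT h|\le\omega*|h|$ for all $h$. Operators act on currents
componentwise. Let $\langle\cT\rangle$ be the best constant in
\[
|\dv\cT J-\cT\dv J|\le\langle\cT\rangle\,\gw_J .
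\]
Convolutions have $\langle\cT\rangle=0$. The definitions give
\be\label{rules}
\gw_{\cT J}\le\|\cT\|\gw_J,\qquad
\langle\cS\cT\rangle\le\|\cS\|\langle\cT\rangle+\langle\cS\rangle\|\cT\| .
\ee
If $|J|\le\gn$, then $|\cT J|\le\|\cT\|\gn$ and $\gw_J=O(\gn)$. For the
translation $E_ah=h(\cdot+a)$, one may use $e^{4|a|_*}$ in place of
$\|E_a\|$ in all these rules.

\subsection{Estimates for One Family}
In this subsection $\gamma=1/8$. We consider real scalar operators
\[
L=\pa_t+\pa_x\cN,\qquad\cN=-\pa_x+\cE,\qquad\cE=\pa_x\cB+\cV,
\]
such that, for some $\eta,\kappa>0$,
\be\label{small}
\begin{gathered}
\|\cB\|+\|\cE\|+\|\pa_x\cE\|+\|\cE\pa_x\|\le\eta,\qquad
\|\cV\|\le\eta\kappa,\\
\kappa|p|\le|p|_*\le\eta|p|,\qquad
\langle\cE\rangle+\langle\cE\pa_x\rangle<\infty .
\end{gathered}
\ee
We say that $y$ is a \emph{wave with gauge} $\gn$ if $J=(y,\cN y)$ is
tempered and $Ly$, $\pa_xLy$, $\gw_J$ are $O(\gn)$. Here $C$ denotes
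absolute constants. The constants in $O(\cdot)$ and $\lesssim$ may also
depend on $\kappa$, on the other bounds just assumed, on the local
bound for $\nabla u$, and on the speed $\sigma$ of the strip
\[
\Omega=\{t_0\le t\le t_0+T_1,\ |x-x_0-\sigma t|\le X_1\},\qquad
T_1,X_1\ge1 .
\]

\begin{prop}\label{scalar}
There is an absolute constant $\eta>0$ such that, under \eqref{small},
every wave $y$ with gauge $\gn$ has the following properties.

{\rm(i)} There are functions $\rho\ge0$ and $\jmath$ with
\[
\begin{gathered}
\|\rho_t+\jmath_x\|_1+\sup_t\|\rho(t)\|_{L^1}\lesssim\|\gn\|_1,\\
|\jmath(p)|+\int_{|a|\le1}|J(p+a)|\,da\le C\rho(p)+O(\gn(p)).
\end{gathered}
\]

{\rm(ii)} $\int_\Omega|\cN y-\sigma y|
\lesssim(T_1X_1+T_1^{3/2})^{1/2}\|\gn\|_1$.

{\rm(iii)} If $y'$ is a wave with gauge $\gn'$, then
\[
\iint e^{-|p-q|_*}\,|y(p)\,\cN y'(q)-\cN y(p)\,y'(q)|\,dp\,dq
\lesssim\|\gn\|_1\|\gn'\|_1 .
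\]
\end{prop}

\begin{proof}
\emph{Step 1. Corrected translations.}
The operator $\Gamma=(1+\pa_t-\pa_x^2)^{-1}$ has a nonnegative kernel,
and $\|\Gamma\|+\|\Gamma\pa_x\|\le C$. Put
$\cQ=\Gamma-\Gamma\pa_x\cE$, so that $1-\cQ=\Gamma L$. Since
$L\cN y=\dv\cN J=\cN Ly+O(\gw_J)=O(\gn)$, we have
\be\label{NQ}
\cN J=\cN\cQ J+O(\gn),\qquad\|\cN\cQ\|\le C .
\ee
Hence, for both $h=y$ and $h=\cN y$, the current $I=(h,\cN h)$ is
tempered and $\dv I$, $\gw_I$ are $O(\gn)$. For $a=(a_0,a_1)\in\R^2$
define
\[
D_0=L+\cN^2=\pa_t+\cE\cN,\qquad D_1=-\cN=\pa_x-\cE,\qquad
T_a=e^{a_0D_0}e^{a_1D_1}.
\]
The exponentials are given by their Duhamel series. The terms are
products of translations, of total length $|a|$, and of factors
$\cE\cN$ or $\cE$, which have norm at most $C\eta$. By \eqref{rules},
$\dv T_aI$ and $\gw_{T_aI}$ are $O(e^{C\eta|a|}\gn)$. The defect
$d_a=T_a\cN h-\cN T_ah$ vanishes when $a_0=0$. Since
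$[D_0,\cN]=[\pa_t,\cE]+[\pa_x,\cE]\cN$, it satisfies
\[
\pa_{a_0}d_a=(D_0-[\pa_x,\cE])\,d_a+\dv\cE T_aI-\cE\dv T_aI .
\]
Thus $d_a=O(e^{C\eta|a|}\gn)$ as well. Note that
$LT_ah=\dv T_aI-\pa_xd_a$.

Let $c_0=1/200$ and $\cH=L^2(\R^2;e^{-2c_0|a|}da)$. For small $\eta$,
the function $Y=Y_h$, given by $Y_h(p)=(T_ah(p))_{a\in\R^2}\in\cH$, is
tempered and satisfies
\be\label{Y}
(1-\cQ)Y=O(\gn),\quad(\pa_t-\pa_{a_0})Y=-\cE\cN Y,\quad
(\pa_x-\pa_{a_1})Y=\cE Y+O(\gn).
\ee
The operators $E_aT_a^{-1}$, $|a|\le1$, are dominated by a single
measure $\omega$ with $\int e^{\gamma|p|}d\omega\le C$. Therefore
\be\label{avg}
\int_{|a|\le1}|h(p+a)|\,da\le C\,(\omega*|Y_h|)(p).
\ee

Steps 2 and 3 use only \eqref{Y} and
$\gn(p)\le e^{2c_0|p-q|}\gn(q)$. They apply to tempered $Y$ with values
in the tensor product of $\cH$ with any real Hilbert space. Write
$Y=H\theta$, where $H=|Y|$ and $|\theta|=1$.

\smallskip
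\emph{Step 2. A Harnack inequality.}
Let $H^*(p)=\sup_qe^{-2c_0|p-q|}H(q)$. The translation $\Sigma_b$ by
$b$ in the variable $a$ has norm at most $e^{c_0|b|}$ on $\cH$.
Integrating the last two equations of \eqref{Y} along a segment, we get
\be\label{shift}
|Y(p+b)-\Sigma_bY(p)|\le e^{2c_0|b|}\big(C\eta H^*(p)+O(\gn(p))\big).
\ee
It follows that $H^*\le H+C\eta H^*+O(\gn)$, and so
\be\label{har}
H^*\le2H+O(\gn).
\ee

\emph{Step 3. A Kato inequality.}
Let $Q(p,q)$ be the kernel of $\cQ$. Multiplying the first equation of
\eqref{Y} by $\theta(p)$ gives
\be\label{kato0}
(1-\cQ)H(p)=-\tfrac12\int Q(p,q)H(q)|\theta(p)-\theta(q)|^2dq+O(\gn(p)).
\ee
The kernel $Q$ may change sign. We claim that the integral is
nevertheless positive on average. Precisely, let $\Psi>0$ be smooth,
with $|\Psi_t|,|\Psi_x|,|\Psi_{xx}|\le4c_0\Psi$ and
$\int\Psi H^*<\infty$. Then, for every $b\in\R^2$,
\be\label{kato}
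\begin{split}
-\int H(\Psi_t+\Psi_{xx})
&+C^{-1}e^{-|b|/16}\int\Psi H\,|\theta(\cdot+b)-\theta|^2\\
&\le C\eta\int H\big(|\Psi_{xx}|+\kappa|\Psi_x|\big)
+O\Big(\int\Psi\gn\Big).
\end{split}
\ee

To see this, put $\mathcal I(b)=\int\Psi H^*|\theta(\cdot+b)-\theta|^2$.
A translation by $b$ changes $\Psi H^*$ by a factor at most
$e^{6c_0|b|}$. Hence $\mathcal I(-b)\le e^{6c_0|b|}\mathcal I(b)$ and
$\mathcal I(b+b')^{1/2}\le
\mathcal I(b)^{1/2}+e^{3c_0|b|}\mathcal I(b')^{1/2}$.
Write a vector with $|b|\le1$ as $(b+b')-b'$ and average over
$b'\in[2,3]\times[-1,1]$. Divide a longer vector into unit steps. This
gives
\be\label{chain}
\mathcal I(b)\le Ce^{|b|/16}\,\mathcal I_0,\qquad
\mathcal I_0=\int_{[1,4]\times[-2,2]}\mathcal I(b')\,db' .
\ee
Now integrate \eqref{kato0} against
$\Psi-\Psi_t-\Psi_{xx}\in[\frac12\Psi,2\Psi]$. The left side becomes
\[
-\int H(\Psi_t+\Psi_{xx})+\int\Psi_{xx}\,\cB H-\int\Psi_x\,\cV H,
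\]
and the last two terms are bounded by \eqref{small} and \eqref{har}. On
the right side, the kernel of $\Gamma$ is bounded below on
$[1,4]\times[-2,2]$. By \eqref{har}, it contributes at most
$-C^{-1}\mathcal I_0+O(\int\Psi\gn)$. By \eqref{chain}, the kernel of
$\Gamma\pa_x\cE$ contributes at most $C\eta\,\mathcal I_0$. For small
$\eta$ this proves \eqref{kato}.

\smallskip
\emph{Step 4. Proof of} (i).
Take $Y=(Y_y,Y_{\cN y})$ and $\Psi=\chi_N(t)$, which is decreasing.
Letting $N\to\infty$ in \eqref{kato}, we find
\be\label{diss}
\int H\,|\theta(\cdot+b)-\theta|^2\lesssim e^{|b|/16}\|\gn\|_1 .
\ee
Put $\rho=\Gamma H$ and $\jmath=\Gamma\cN H$. By \eqref{kato0} and
\eqref{diss}, $\rho_t+\jmath_x=(1-\cQ)H$ has norm
$\lesssim\|\gn\|_1$. Since $\rho$ is integrable over $\{t<0\}$, this
also bounds $\sup_t\|\rho(t)\|_{L^1}$. Finally $|\jmath|\le CH^*$ and
$H^*\le C\Gamma H^*\le C\rho+O(\gn)$, so \eqref{avg} completes the
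proof of (i).

\smallskip
\emph{Step 5. Proof of} (ii).
With the same $Y$, write $\theta=(\theta^0,\theta^1)$,
$\vartheta=\theta^1-\sigma\theta^0$ and $Z=H\theta^0\cdot\vartheta$. As
a function of $Y$, $Z$ is homogeneous of degree one and smooth away
from $0$. Thus
\[
Z(q)=DZ(\theta(p))\,Y(q)+O\big(H(q)|\theta(p)-\theta(q)|^2\big).
\]
Put $\cT=\Gamma(\cN-\sigma)$. By \eqref{Y} and \eqref{diss}, the
function
\[
(\pa_t+\sigma\pa_x)\Gamma Z+\pa_x\cT Z=(1-\cQ)Z
\]
has norm $\lesssim\|\gn\|_1$. Test it, for $t_0\le t\le t_0+T_1$,
against $x-x_0-\sigma t$ truncated at $\pm X_1$. This gives
$\int_\Omega\cT Z\lesssim X_1\|\gn\|_1$.

Write $\simeq$ for equality up to an error whose integral over
$\{t_0\le t\le t_0+T_1\}$ is, in absolute value,
$\lesssim T_1^{1/2}\|\gn\|_1$. By \eqref{diss} and the Cauchy--Schwarz
inequality, $\cT(H\phi(\theta))\simeq\phi(\theta)\cT H$ for Lipschitz
$\phi$, and likewise for $\Gamma$. Since $Y_{\cN y}=\cN Y_y+O(\gn)$,
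\[
\cT Z\simeq\vartheta\cdot\theta^0\,\cT H\simeq\vartheta\cdot\cT Y_y
\simeq\vartheta\cdot\Gamma(H\vartheta)\simeq|\vartheta|^2\rho .
\]
Hence $\int_\Omega H|\vartheta|^2\lesssim(X_1+T_1^{1/2})\|\gn\|_1$. The
Cauchy--Schwarz inequality gives the bound in (ii) for
$H|\vartheta|=|Y_{\cN y-\sigma y}|$, uniformly in $(t_0,x_0)$. We
conclude by \eqref{avg}.

\smallskip
\emph{Step 6. Proof of} (iii).
Write $(h\wedge h')(p,q)=h(p)h'(q)-h'(p)h(q)$ and
$\mathsf N=\|\gn\|_1\|\gn'\|_1$. We have
\[
2(y\otimes\cN y'-\cN y\otimes y')
=y\wedge\cN y'-\cN y\wedge y'+(\cN_q-\cN_p)(y\wedge y').
\]
By \eqref{NQ} and (i), $\cN$ may be replaced by the bounded operator
$\cN\cQ$ in the last term. So it suffices to bound
$\iint e^{-\kappa|p-q|}|h\wedge h'|$ for $h\in\{y,\cN y\}$ and
$h'\in\{y',\cN y'\}$. Set
\[
W(p,q)=Y_h(p)\otimes Y_{h'}(q)-Y_{h'}(p)\otimes Y_h(q),
\]
and now let $H=|W|$ and $\theta=W/H$. The function $H$ is symmetric in
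$p=(t,x)$ and $q=(t',x')$. In either variable, $W$ satisfies \eqref{Y}
with $\gn$ replaced by the symmetrization $\gs(p,q)$ of
$\gn(p)|Y_{h'}|^*(q)+\gn'(p)|Y_h|^*(q)$. By Step 4,
\[
\iint e^{-\kappa|t-t'|}\gs\,dp\,dq+\int\gs(p,p)\,dp\lesssim\mathsf N .
\]
In view of \eqref{avg} and \eqref{har}, we must show that
$\iint e^{-\kappa|p-q|}H\lesssim\mathsf N$.

Let $\chi=\chi_N(t+t')$ with $N$ large, and
$\Delta=\int(H\chi)(p,p)\,dp<\infty$. We apply \eqref{kato} in $p$,
with three choices of $\Psi$, and integrate in $q$. First take
$\Psi_0=\sech(3c_0(t-t'))\chi$. The derivative of $\sech$ is odd, so by
symmetry it does not contribute, and that of $\chi$ has the good sign.
Thus
\be\label{diss2}
\iint\Psi_0H\,|\theta(p+b,q)-\theta(p,q)|^2\lesssim e^{|b|/16}\,\mathsf N .
\ee
The same holds for increments in $q$.

Next let $\kappa\le k\le k_0$, where $k_0\le c_0/2$ is a small absolute
constant. Take $\Psi=(2-\phi(x-x'))\Psi_0$, where $0<\phi\le1$ is even,
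$\phi(s)=e^{-k|s|}$ for $|s|\ge1$, and $|\phi'|+|\phi''|\le Ck$. Where
$|x-x'|\ge1$, we have $-\Psi_{xx}=k^2\phi\Psi_0$, which absorbs the
first term on the right of \eqref{kato}. Where $|x-x'|\le1$, we use
$H(p,q)\le Ce^{2c_0|t-t'|}(H+O(\gs))(q,q)$. This gives
\[
\iint e^{-k|x-x'|}\Psi_0H\le C_k\Delta+O(\mathsf N).
\]
Finally take
$\Psi=(e^{k(t-t')}+e^{-3c_0(t-t')})^{-1}\sech(k(x-x'))\chi$, for which
$|\Psi_x|\le k\Psi$ and $|\Psi_{xx}|\le k^2\Psi$. If $t-t'\ge C_k$,
then $-\Psi_t\ge\frac k2\Psi$. Elsewhere
$\Psi\le C_k'e^{-k|x-x'|}\Psi_0$. By the preceding bound and symmetry,
\be\label{far}
\iint e^{-k|p-q|}H\chi\le C_k\Delta+O(\mathsf N),\qquad
\kappa\le k\le k_0 .
\ee

It remains to bound $\Delta$. Let $R_0\ge1$ be an absolute constant,
chosen below, and $\mathsf C=[-R_0,R_0]^4$. For $P=(p,p)$, the element
$\psi=W(P)$ of $\cH\otimes\cH$ is a function on $\R^4$ with
$\psi(a,a')=-\psi(a',a)$. The points where $H(P)$ is less than a large
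multiple of $\gs(P)$ contribute $O(\mathsf N)$ to $\Delta$. At the
other points, \eqref{shift} in each variable gives
\be\label{near}
|W(P+b)-\Sigma_b\psi|\le C(R_0)\,\eta\,|\Sigma_b\psi|
\qquad\text{for }b\in3\mathsf C .
\ee
We choose $\eta$ after $R_0$, so that $C(R_0)\eta\le10^{-3}$. There are
two cases.

Suppose that $\mathsf C$ carries at least half of the squared norm of
$\psi$. Put $\psi_b=\Sigma_b\psi/|\Sigma_b\psi|$, and let $|b'|\le1$.
By antisymmetry, for each $\zeta\in\R^4$ we have
$\psi_b(\zeta)\psi_{b'}(\zeta)\le0$ for at least half of the points
$b\in\mathsf C-\zeta$. Integrating over $\zeta\in\mathsf C-b'$, we get
$\int_{3\mathsf C}|\psi_b-\psi_{b'}|^2db\ge|\mathsf C|/5$. By
\eqref{near},
\[
\int_{|b'|\le1}\int_{3\mathsf C}|\theta(P+b)-\theta(P+b')|^2\,db\,db'
\ge C^{-1},
\]
and $H$ is comparable to $H(P)$ on $P+3\mathsf C$. We pass from $P+b'$
to $P+b$ one variable at a time and use \eqref{diss2}. It follows that
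these points also contribute $O(\mathsf N)$ to $\Delta$.

Otherwise one of the eight half-spaces $\{\pm\zeta_i>R_0\}$ carries at
least $1/16$ of the squared norm of $\psi$. If $b$ is the corresponding
coordinate vector of length $R_0$, then
$|\Sigma_b\psi|\ge\frac14e^{c_0R_0}|\psi|$, and so
$H(P)\le8e^{-c_0R_0}H(P+b)$. By \eqref{har} on the unit scale and
\eqref{far} with $k=k_0$, these points contribute at most
$Ce^{-c_0R_0/2}C_{k_0}\Delta+O(\mathsf N)$.

We fix $R_0$ so that the last coefficient of $\Delta$ is at most $1/2$.
Then $\Delta\lesssim\mathsf N$. Taking $k=\kappa$ and $N\to\infty$ in
\eqref{far} finishes the proof.
\end{proof}

\subsection{Damping of High Frequencies}
In this subsection $A(t,x)$ and $B(t,x)$ are arbitrary matrices with
\be\label{coef}
\|A-A_0\|_\infty+\|B-B_0\|_\infty+\sup_t\|A_x\|_{L^1}
+\sup_{t,x}\int_t^{t+1}|A_t(s,x)|\,ds\le\delta .
\ee
For $0\le\nu\le\delta$, put $\cA=A-\nu\pa_x$ and $\cP=\pa_t+\pa_x\cA$.
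Let $U(t,s)$ be the evolution operator of $\cP$ on $L^1(\R)$, and let
$P_j$ be the eigenprojections of $A_0$. Since $a_j\ne0$, a Neumann
series shows that $\cA^{-1}$ is dominated by convolution in $x$ with a
time independent measure of bounded mass. The linearization of
\eqref{vis} has the form
\be\label{lin}
z_t+\big(Az+K*(Bz)\big)_x-\nu(z+K_1*z)_{xx}=g .
\ee

\begin{lem}\label{hf}
Given $C_0$, there are $T_0,c,C>0$ and a convolution $\Theta$ in $x$,
with symbol $e^{-\xi^2/N_0^2}$, such that the following holds for small
$\delta$. If
\be\label{U}
\|U(t,s)\|\le C_0,\quad\|P_iU(t,s)P_j\|\le\delta\qquad
(i\ne j,\ 0\le t-s\le T_0)
\ee
in the operator norm of $L^1$, then the solutions of \eqref{lin}
satisfy
\[
\|z(t)\|_{L^1}\le C\int_0^te^{-c(t-s)}
\big(\|g(s)\|_{L^1}+\|\Theta z(s)\|_{L^1}\big)ds .
\]
\end{lem}

\begin{proof}
Let $D=\sum d_jP_j$. The operator $U(t,s)e^{-D(t-s)}$ solves
$(\cP+D)y=0$ up to a source of size $O(\delta)$. Choose $T_0$ large,
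and then $\delta$ small. By Gronwall's inequality, the evolution of
$\cP+D$ over a time $T_0$ has norm at most $1/2$. It therefore decays
at some rate $2c<1$, which we take smaller than the decay rates of $K$
and $R$. Fix $T$ and put
$\tn z=\int_0^Te^{ct}\|z(t)\|_{L^1}dt$.

Let $\tilde B=B-B_0A_0^{-1}A=O(\delta)$, and
\be\label{ym}
m=K_2*(\tilde Bz),\qquad y=z+\cA^{-1}m .
\ee
As in \eqref{res}, equation \eqref{lin} becomes
\be\label{Py}
\cP y=g+R*g-R(0)z-R'*z+\cA^{-1}m_t-\cA^{-1}A_t\cA^{-1}m .
\ee
For a unit interval $I$ ending at $t$,
\be\label{msup}
\int\sup_I|m|\,dx\le C\delta\int_0^te^{-2c(t-s)}\|z(s)\|_{L^1}ds .
\ee
With \eqref{coef}, this shows that $y-z$ and the last two terms of
\eqref{Py} have norm at most $C\delta\tn z$. In particular
$\tn{\cP y}\le C\mathsf E$, where $\mathsf E=\tn y+\tn g$.

If $\nu>0$, apply the inverse of
$\pa_t+A_0\pa_x-\nu\pa_x^2+\delta/\nu$ and use
$\|((A-A_0)y)_x\|_{L^1}\le2\delta\|y_x\|_{L^1}$. We obtain
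\[
\tn{y_x}\le C\delta^{-1/2}
\big(\mathsf E+\tfrac\delta\nu\tn y+\delta\tn{y_x}\big).
\]
Thus in all cases $\nu\tn{y_x}+\tn{\cA y-A_0y}\le C\delta^{1/2}\mathsf E$.

Call a term \emph{negligible} if its norm is at most
$C(\delta^{1/2}+N_0^{-1})\tn y+C\tn g+C\tn{\Theta y}$. We have
$\|h-\Theta h\|_{L^1}\le CN_0^{-1}\|h_x\|_{L^1}$. Hence
$\zeta=(1+\pa_x)^{-1}y$ is negligible. So is $R'*y$, because
\[
\pa_x(R'*\cA y)=R'*\cP y-R'(0)y-R''*y
\]
has norm at most $C\mathsf E$. Modulo negligible terms we therefore
have
\[
\cP y=-R(0)y,\qquad\zeta_x=y,\qquad\zeta_t=-A_0y .
\]
By (A2) and (A4), $R(0)=D+A_0\Xi-\Xi A_0$ for some matrix $\Xi$. Since
$\|A_x\Xi\zeta\|_{L^1}\le C\delta\|y\|_{L^1}$, it follows that
$(\cP+D)(y+\Xi\zeta)$ is negligible. This correction is a version of
Dafermos's redistribution of damping \cite{D13}. For $N_0$ large and
$\delta$ small we get $\tn y\le C(\tn g+\tn{\Theta z})$. By \eqref{Py}
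and \eqref{msup}, the same bound holds for $e^{cT}\|z(T)\|_{L^1}$.
\end{proof}

From now on we treat two operators $\cL=\pa_t+\pa_x\cM$ together. In
both cases the coefficients are defined on $\R^2$ and satisfy
\eqref{coef}.

\smallskip
(P) $\cM=A-\pa_x$. Here we put $M=A_0-i\xi$, $\Lambda=A_0$,
$\lambda_j=a_j$ and $\beta_j=1$.

(V) $\cM z=Az+K*(Bz)$ and $\Lambda=M(0)$. Here we also assume that
$A_t$ and $\pa_x^k(A,B)$, $1\le k\le5$, are bounded by $\delta$.

\smallskip\noindent
A subscript $0$ on these operators means that $A=A_0$ and $B=B_0$.

In both cases, $(\tau+i\xi M)^{-1}$ is bounded on a thin tube outside a
compact set. For (V) and $|\xi|\gg1+|\tau|$, this follows from the
boundedness of $M^{-1}$. If $|\tau|$ is large and $|\xi|\le C|\tau|$,
then $M$ is uniformly diagonalizable, with eigenvalues
$a_j(1-d_j/\tau+O(\tau^{-2}))$. Each eigenvalue of $\tau+i\xi M$ is
then either large or equal to $\tau+ia_j\xi+d_j+o(1)$, whose real part
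is at least $d_j/2$. By (A3), the inverse is also bounded on
$\{\re\tau\ge0,\ \xi\in\R\}$ away from the origin. Near the origin the
eigenvalues are
\be\label{low}
\tilde\tau_j+\beta_j\xi^2+o(|\tilde\tau_j|+|\xi|^2),\qquad
\tilde\tau_j=\tau+i\lambda_j\xi .
\ee

Let $\Pi$ have symbol $\varpi=e^{-\xi^2}/(1+\tau)$. We damp the low
frequencies by adding $\mu\Pi^2$ to $\cL$, a device familiar from data
assimilation \cite{AOT}. By the preceding facts, if $\mu>0$ is small,
then $(\tau+i\xi M+\mu\varpi^2)^{-1}$ is bounded on a tube depending on
$\mu$. On a thinner tube,
\be\label{e}
\mathsf e:=\mu\varpi^2(M-\Lambda+i\xi)(\tau+i\xi M+\mu\varpi^2)^{-1}
=O(\mu^{1/2}),
\ee
because $\mu(|\tau|+|\xi|)\le C\mu^{1/2}(\mu+|\tilde\tau_j|+|\xi|^2)$.
Let $\cG$ be the causal inverse of $\cL+\mu\Pi^2$, and put
$\cZ=\mu\cG\Pi$.

\begin{lem}\label{green}
Choose $\mu$, then $\gamma$, then $\delta$ small. For every function
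$\phi(t,x)$ with Lipschitz constant at most $2\gamma$,
\be\label{G}
\|e^\phi\cG g\|_1+\sup_t\|e^\phi\cG g(t)\|_{L^1}\le C\|e^\phi g\|_1 .
\ee
In case {\rm(V)} the same holds for $(1+\pa_x)^k\cG(1+\pa_x)^{-k}$,
$-2\le k\le4$. In case {\rm(P)}, $\|\cG\|+\|\cG\pa_x\|\le C$, and the
right side of \eqref{G} bounds $e^\phi\cG g$ and $e^\phi\pa_x\cG g$ in
$L^1\cap L^\infty_xL^1_t$. In both cases the kernels of $\cZ\pa_x^k$,
$k\ge0$, are $O(e^{-2\gamma|p-q|})$. In case {\rm(V)} so are those of
$\pa_x^k\cZ$, $k\le3$.
\end{lem}

\begin{proof}
It is enough to treat linear $\phi$, since we may split $g$ over unit
squares and reduce $\gamma$. Let $z=\cG g$.

In case (V), \eqref{U} holds with $\nu=0$ by the method of
characteristics. The substitution \eqref{ym} gives a linear hyperbolic
system with bounded lower order terms, so $z$ exists. We apply Lemma
\ref{hf}, whose constants do not depend on $\mu$, and absorb the source
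$\mu\Pi^2z$. Moreover
\[
\Theta z=\Theta\cG_0g-\Theta\cG_0\pa_x(\cM-\cM_0)z,
\]
where the two convolution kernels decay exponentially by (PW). This
proves \eqref{G} when $\phi$ is a small multiple of $t$. The estimate
persists if $\cL$ is perturbed by a causal operator of small norm on
the weighted $L^1$ space. Conjugation by $e^{\gamma'x}$ with small
$\gamma'$, or by $(1+\pa_x)^k$, produces a perturbation of this kind.

In case (P), (PW) gives $\|\cG_0\|\le C$. The identity
$\cG_0=(\cL_0+1)^{-1}(1+(1-\mu\Pi^2)\cG_0)$ and the explicit heat kernel
give all the bounds for $\cG_0$. They extend to $\cG$ by the series
$\cG=\sum_k(-\cG_0\pa_x(A-A_0))^k\cG_0$. Here we use
$\|\cG_0\pa_x\|\le C$ and
$\|e^\phi((A-A_0)z)_x\|_1\le C\delta\|e^\phi(|z|+|z_x|)\|_1$.

The kernel bounds follow by applying these estimates to the kernel of
$\Pi\pa_x^k$. In case (V) we also use $W^{1,1}(\R)\subset L^\infty(\R)$.
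\end{proof}

\subsection{The $L^1$ Estimate for the Linearized System}

\begin{prop}\label{main}
Consider case {\rm(P)} or {\rm(V)} with $A=A(u)$ and $B=B(u)$, where
$u$ is smooth on $[0,T]\times\R$ and
\[
\|u\|_\infty+\sup_t\|u_x\|_{L^1}
+\sup_{t,x}\int_t^{t+1}|u_t(s,x)|\,ds\le\delta .
\]
In case {\rm(V)} assume also
$\|u_t\|_\infty+\sup_t\|u_x\|_{W^{5,1}}\le\delta$. Suppose that, for
some function $v$,
\be\label{v}
\|\cL v\|_1+\|u_x-v\|_{L^1_xL^\infty_t}
+\|u_t+\cM v\|_{L^1_tL^\infty_x}\le\delta .
\ee
If $\delta$ is small, then the solutions of $\cL z=g$ have the
following properties, with constants independent of $T$ and $\delta$.

{\rm(a)} $\sup_t\|z(t)\|_{L^1}\le C\|g\|_1$, and
$\int_\Omega|\cM z-\sigma z|\le C_\sigma(T_1X_1+T_1^{3/2})^{1/2}\|g\|_1$.

{\rm(b)} In case {\rm(P)},
$\sup_x\int(|z|+|z_x|)\,dt\le C\|g\|_1$. If $P_ig=0$, then
$\sup_t\|P_iz(t)\|_{L^1}\le C\delta\|g\|_1$.

{\rm(c)} In case {\rm(V)}, if $g=g_0+\pa_xg_1+\pa_x^2g_2$, then
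$\sup_t\|\Theta z(t)\|_{L^1}\le C\sum\|g_k\|_1$.
\end{prop}

\begin{proof}
Extend $u$ by zero outside $[-1,T+1]$, and linearly in $t$ on the two
remaining intervals. Extend $g$ and $\cL v$ by zero, and solve for $z$
and $v$ for all time. The parameters are chosen in the order $\mu$,
$\gamma$, $\alpha$ (see Step 3), $|\cdot|_*$, $\delta$.

\smallskip
\emph{Step 1. A closed equation for $h=\Pi z$.}
We have $z=\cG g+\cZ h$. Applying $\Pi$ to the equation gives
\be\label{h}
h_t+\pa_x\cN h=\Pi g-\pa_x\Pi(\cM-\Lambda+\pa_x)\cG g,
\ee
where
\[
\cN=\Lambda-\pa_x+\cE,\qquad\cE=\Pi(\cM-\Lambda+\pa_x)\cZ .
\]
Set $J=(h,\cN h)$ and $\gn=e^{-|\cdot|_*}*(|g|+\gw_J)$. For (c), use
$\sum|g_k|$ in place of $|g|$. By Lemma \ref{green}, $\dv J$ and its
$x$-derivatives are $O(\gn)$. Also $\gw_J=O(\gn)$.

To see that $\gn$ is a gauge, write $\cL_0z=g+\pa_x(\cM_0-\cM)z$. Here
$(\cM_0-\cM)z\in L^1(\R^2)$, since $u$ has compact support in time. The
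operators $e^{-t/N}\Pi\pa_x^k\cL_0^{-1}e^{t/N}$ satisfy (PW) for every
$N$, so $\chi_Nh\in L^1$. The identity $h=\Pi\cG g+\Pi\cZ h$ then shows
that $h$ and its $x$-derivatives are tempered. Using the compact
support in time once more, we get $\gw_J\in L^1$.

Call $\cT$ \emph{small} if
\[
\max_{j,k\le4}\big(\|\pa_x^j\cT\pa_x^k\|
+\delta\langle\pa_x^j\cT\pa_x^k\rangle\big)\le C\delta .
\]
By \eqref{rules}, the left side is a submultiplicative norm. Let $\pa$
stand for $\pa_t$ or $\pa_x$. The resolvent identity gives
\[
\begin{aligned}
\cE-\cE_0&=\big(\Pi-\Pi(\cM_0-\Lambda+\pa_x)\cG_0\pa_x\big)(\cM-\cM_0)\cZ,\\
[\pa,\cE]&=\big(\Pi-\Pi(\cM-\Lambda+\pa_x)\cG\pa_x\big)[\pa,\cM]\cZ .
\end{aligned}
\]
By Lemma \ref{green}, the outer factors have bounded, exponentially
decaying kernels, also after $x$-derivatives are applied on the
outside. The commutator $[\pa,\cM]$ is linear in $\pa u$, with the same
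coefficients for $\pa_t$ and for $\pa_x$. Hence
$[\pa_t,\cE]J^0+[\pa_x,\cE]J^1=O(\gw_J)$, and $\cE-\cE_0$ is small. The
symbol of $\cE_0$ is \eqref{e}.

\smallskip
\emph{Step 2. Diagonalization of the flux.}
By \eqref{e}, the matrix $\Lambda+\mathsf e$ is diagonalized by a
symbol $I+O(|\mathsf e|)$, in an eigenbasis of $\Lambda$. Its
eigenvalues are $\lambda_j+\mathsf e_j$ with
$\mathsf e_j=O(|\mathsf e|)$. By (PW), the corresponding convolution
conjugates $\cN$ to $\cN^0+\cS$. Here $\cS$ is small and $\cN^0$ is
diagonal, with symbols $n_j=\lambda_j-i\xi+\mathsf e_j$. We seek an
off-diagonal $\cX$ and a diagonal $\cS^d$ such that
$(\cN^0+\cS)(I+\cX)=(I+\cX)(\cN^0+\cS^d)$, that is,
\[
\cS^d=\operatorname{diag}(\cS+\cS\cX),\qquad
[\cN^0,\cX]=\cX\cS^d-\operatorname{offdiag}(\cS+\cS\cX).
\]
For $i\ne j$, the equation $\cN^0_j\cX_{ji}-\cX_{ji}\cN^0_i=\cT$ is
solved by
\[
\cX_{ji}=\int_0^{\pm\infty}e^{-s\cN^0_j}\,\cT\,e^{s\cN^0_i}\,ds,
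\]
with the sign of $\lambda_j-\lambda_i$. The integral converges, because
$\|e^{s(\cN^0_j-\lambda_j)}\|\le C_\mu e^{(\gamma+C\sqrt\mu)|s|}$ by
(PW). The contraction principle gives small $\cX$ and $\cS^d$.

Let $\cR$ be the composition of the two conjugations, and put
$y=\cR^{-1}h$, $\cN_j=\cN_j^0+\cS^d_j$ and $L_j=\pa_t+\pa_x\cN_j$. The
components of $\cR^{-1}J$ are the currents $J_j=(y_j,\cN_jy_j)$. By
\eqref{rules}, $\gw_{J_j}$ and $\pa_x^kL_jy_j$, $k\le4$, are $O(\gn)$.
The product of the symbols $\ell_j=\tau+i\xi n_j$ is the determinant of
\[
\tau+i\xi(\Lambda-i\xi+\mathsf e)
=(\tau+i\xi\Lambda+\xi^2+\mu\varpi^2)(\tau+i\xi M)
(\tau+i\xi M+\mu\varpi^2)^{-1}.
\]
The first factor is invertible for small $\mu$. So the only zero of
$\ell_j$ in $\{\re\tau\ge0,\ \xi\in\R\}$ is the origin, and near the
origin $\ell_j$ vanishes on the same curve as \eqref{low}.

\smallskip
\emph{Step 3. Reduction to Proposition \ref{scalar}.}
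Fix $j$ and drop it from $n_j,\ell_j,\mathsf e_j,\lambda_j,\beta_j$ and
$\tilde\tau_j$. Since $\mathsf e(0,0)=0$, the symbol
$\mathsf a=\mathsf e(\tau,0)/\tau$ is analytic. So is the symbol
$\mathsf b=O(1+|\xi|)$ defined by
\[
n-\mathsf a\ell=\lambda-i\beta\xi+i\xi\mathsf b .
\]
We have $(1-i\xi\mathsf a)\ell=\tilde\tau+(\beta-\mathsf b)\xi^2$.
Comparison with \eqref{low} shows that $\mathsf b(0,0)=0$. For small
$\alpha>0$, put $\mathsf q=\alpha/(\ell+\alpha)$, and let $\cY$ have
symbol
\[
\mathsf a+i\xi\mathsf b\,(1+\mathsf q+\mathsf q^2)/(\ell+\alpha).
\]
Then $\cN^\sharp=\cN_j-\cY L_j$ is the sum of $(1-\cY\pa_x)\cS^d_j$ and
the convolution with symbol
$\lambda-i\beta\xi+i\xi\mathsf b\mathsf q^3$. Introduce the variables
$t'=\alpha t$, $x'=(\alpha/\beta)^{1/2}(x-\lambda t)$, with dual
variables $\tau',\xi'$. Then
\[
\begin{gathered}
(1-\pa_x\cY)L_j=\pa_t+\pa_x\cN^\sharp=\alpha(\pa_{t'}+\pa_{x'}\cN'),\\
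\cN'=(\alpha\beta)^{-1/2}(\cN^\sharp-\lambda)=-\pa_{x'}+\pa_{x'}\cB+\cV .
\end{gathered}
\]
Here $\cB$ has symbol $\mathsf b\mathsf q^3/\beta$ and
$\cV=(\alpha\beta)^{-1/2}(1-\cY\pa_x)\cS_j^d$.

Consider the tube $\re\tau'>-\frac14$, $|\im\xi'|<\frac14$. There
$|\mathsf q|\le C(1+|\tau'|+|\xi'|^2)^{-1}$. Near the origin this
follows from the formula for $(1-i\xi\mathsf a)\ell$, at infinity from
$\ell=\tilde\tau+\xi^2+O(1)$, and in between from Step 2. As
$\alpha\to0$, $\mathsf b\to0$ locally uniformly in $(\tau',\xi')$. By
(PW), $\cB$, $\pa_{x'}\cB$ and $\pa_{x'}^2\cB$ tend to zero in the norm
of Section 2.2. By (PW) again, $\cY(1+\pa_x)^{-2}$ has finite norm.

Fix $\alpha$ small. Then choose $|\cdot|_*$ so small that
$|p|_*\le\eta|p'|$ in the variables of every family; this determines
$\kappa$. For small $\delta$, condition \eqref{small} holds. Moreover
$\cN^\sharp y_j=\cN_jy_j+O(\gn)$, and the quantities $\dv J$ and
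$\nabla u\cdot J$ are invariant under linear changes of variables. Thus
$y_j$ is a wave with gauge $\gn$.

\smallskip
\emph{Step 4. Bilinear estimates.}
In the original variables, Proposition \ref{scalar}(i) provides
$\rho_j\ge0$ and $\jmath_j$ with
\[
\|\pa_t\rho_j+\pa_x\jmath_j\|_1\le C\|\gn\|_1,\qquad
|\jmath_j-\lambda_j\rho_j|\le C_*\alpha^{1/2}\rho_j+O(\gn),
\]
where $C_*$ does not depend on $\alpha$. We may assume that
$C_*\alpha^{1/2}$ is much smaller than all $|\lambda_j|$ and all
$|\lambda_i-\lambda_j|$, $i\ne j$. Integrating over $\{x<x_0\}$ bounds
$\int\rho_j(t,x_0)\,dt$. Consequently $\bar J=e^{-|\cdot|_*}*|J|$
satisfies
\be\label{Jbar}
\|\bar J\|_{L^\infty_tL^1_x}+\|\bar J\|_{L^\infty_xL^1_t}
+\|\bar J\|_\infty\le C\|\gn\|_1 .
\ee
Let a superscript $v$ mark the objects built from $v$ instead of $z$.
For $i\ne j$ and $b\in\R^2$, differentiate in $t$ the Glimm functional
\cite{Gl}
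\[
\iint_{x<\bar x}\rho_i(t,x)\,(E_b\rho^v_j)(t,\bar x)\,dx\,d\bar x .
\]
This gives $\int\rho_i\,E_b\rho_j^v\le C\|\gn\|_1\|\gn^v\|_1$. For
$i=j$ we use Proposition \ref{scalar}(iii). Altogether, for all $i,j$,
\be\label{bil}
\iint e^{-|q-r|_*}\big|J_i^0(q)J_j^{v,1}(r)-J_i^1(q)J_j^{v,0}(r)\big|
\,dq\,dr\le C\|\gn\|_1\|\gn^v\|_1 .
\ee

\emph{Step 5. Recovering the flux.}
We claim that, for $L^1$ sources,
\be\label{rec}
\|(z,\cM z)-\cZ J\|_1\le C\|\gn\|_1 .
\ee
By Lemma \ref{green}, it suffices to bound $\zeta=\cM\cZ h-\cZ\cN h$.
We have $\cL\cZ h=\mu\Pi^2\cG g$, as well as
$\Pi\cM\cZ h-\cN h=-(\Lambda-\pa_x)\Pi\cG g$ and
$[\cL,\cM]=[\pa_t,\cM]+[\pa_x,\cM]\cM$. Therefore
\[
(\cL+\mu\Pi^2)\zeta=[\pa_x,\cM]\zeta
+\big([\pa_t,\cM]\cZ J^0+[\pa_x,\cM]\cZ J^1\big)+\tilde g,
\]
with $\|\tilde g\|_1\le C\|g\|_1$. The middle term has norm at most
$C\|\gw_J\|_1$. The first has norm at most $C\delta\|\zeta\|_1$ in case
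(V), and $C\delta\|\zeta_x\|_1$ in case (P). It is absorbed by Lemma
\ref{green} on every finite time interval. This proves \eqref{rec}.

\smallskip
\emph{Step 6. Conclusion.}
Apply \eqref{rec} to $v$. By \eqref{v} and the way $u$ was extended,
\[
(u_x,-u_t)=1_{[0,T]}(t)\,\cZ J^v+\text{error},
\]
where the error has norm at most $C(\delta+\|\gn^v\|_1)$ in
$L^1_tL^\infty_x+L^1_xL^\infty_t+L^1$. Insert this in $\gw_J$. The main
term is bounded by \eqref{bil}, and the error by \eqref{Jbar}. Hence
\be\label{close}
\|\gw_J\|_1\le C(\delta+\|\gn^v\|_1)\|\gn\|_1,\qquad
\|\gn\|_1\le C\|g\|_1+C\|\gw_J\|_1 .
\ee
For $z=v$ this gives $\|\gn^v\|_1\le C\delta+C\|\gn^v\|_1^2$. We may
run the whole construction with any $T'\in[0,T]$ in place of $T$. Then
$\|\gn^v\|_1$ is continuous in $T'$, by the smoothness of $u$ and $v$
and dominated convergence. It is at most $C\delta$ at $T'=0$, where the
term $\cZ J^v$ is absent. Thus $\|\gn^v\|_1\le C\delta$, and
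\eqref{close} yields
\[
\|\gn\|_1\le C\|g\|_1,\qquad\|\gw_J\|_1\le C\delta\|g\|_1 .
\]

The first bounds in (a) and (b), and also (c), now follow from
$z=\cG g+\cZ h$, \eqref{Jbar} and Lemma \ref{green}. The bound on
$\Omega$ follows from \eqref{rec} and Proposition \ref{scalar}(ii). In
case (P) we have $\mathsf e=0$, and $\cG$, $\cZ$, $\cR$ are diagonal up
to $O(\delta)$. If $P_ig=0$, then by \eqref{h} the wave $y_i$ admits
the smaller gauge $e^{-|\cdot|_*}*(\delta|g|+\gw_J)$. This gives the
second part of (b).
\end{proof}

\subsection{$BV$ Estimates for the Viscous Solutions}
Let $u=u^\nu$ and $V_0=TV\{u_0\}$. Let $\bar u$ solve \eqref{vis} with
the additional source $\mu\Pi^2(u-\bar u)$ and with data $\Theta u(0)$,
where $\mu$ is that of case (V). Put $w=u-\bar u$. Fix a small
$\delta$, and let $\nu\le\delta$ and $T\le\delta/\nu$. Assume that, on
$[0,T]$,
\be\label{boot}
\begin{split}
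\|u\|_\infty+\sup_t\|u_x\|_{L^1}&+\sup_{t,x}\int_t^{t+1}|u_t(s,x)|\,ds\\
&+\sup_t\|\bar u_x\|_{W^{5,1}}
+\sup_te^{\gamma t}\|w\|_{W^{1,1}}\le\delta .
\end{split}
\ee
We show that the left side is then at most
$C(\|u_0\|_{L^\infty}+V_0)$. If $\delta_0\ll\delta$, it follows by
continuity that \eqref{boot} holds up to $T=\delta/\nu$.

\smallskip
\emph{Step 1. The scale of the viscosity.}
Let $v=u_x+\cA^{-1}m$ be given by \eqref{ym} with $z=u_x$. By
\eqref{res},
\be\label{ut}
u_t+\cA v=-R*u_t=-R(0)u+R(t)u(0)-R'*u=O(\|u\|_\infty).
\ee
Consider a time interval of length $T_0$. By \eqref{Py} and
\eqref{msup}, the initial value of $v$ and $\cP v$ have $L^1$ norm at
most $C(T_0)\sup_t\|u_x\|_{L^1}$, and
$\|u_x-v\|_{L^1_xL^\infty_t}\le C(T_0)\delta$. All norms in \eqref{v}
are invariant under the scaling $(t,x)\to(t,x)/\nu$. So Proposition
\ref{main} applies in case (P), with $C(T_0)\delta$ in place of
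$\delta$. It gives \eqref{U}, with $C_0$ independent of $T_0$, and
\be\label{vert}
\sup_{t,x}\int_t^{t+1}(|v|+|\cA v|)(s,x)\,ds\le C\sup_t\|u_x\|_{L^1}.
\ee
Thus Lemma \ref{hf} applies along $u$. The equation for $\bar u$ gives
$\|\bar u_t\|_\infty+\|\bar u_{xt}\|_{L^1}\le C\delta$. The same
argument, with $v=0$, then shows that Lemma \ref{hf} applies along
$\bar u$.

\smallskip
\emph{Step 2. The scale of the memory.}
Let $\cM$ and $\cL$ be the operators of case (V) along $\bar u$. We
have
\be\label{ubar}
\bar u_t+\cM\bar u_x=\mu\Pi^2w+\nu(\bar u+K_1*\bar u)_{xx}.
\ee
Since $\nu T\le\delta$, the right side has norm at most $C\delta$ in
$L^1_tW^{1,1}_x$. So Proposition \ref{main} applies on the whole of
$[0,T]$, with $v=\bar u_x$.

Let $z$ solve \eqref{lin} along $u$, with data $z_0$ and no other
source. Then $\cL z=z_0\delta_{t=0}+\pa_xg_1+\pa_x^2g_2$, where
\[
g_1=(A(\bar u)-A(u))z+K*\big((B(\bar u)-B(u))z\big),\qquad
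g_2=\nu(z+K_1*z).
\]
By \eqref{boot}, $\|g_1\|_1+\|g_2\|_1\le C\delta\sup_t\|z\|_{L^1}$.
Lemma \ref{hf} and Proposition \ref{main}(c) give
\[
\sup_t\|z\|_{L^1}\le C\|z_0\|_{L^1}+C\sup_t\|\Theta z\|_{L^1}
\le C\|z_0\|_{L^1}+C\delta\sup_t\|z\|_{L^1}.
\]
We arrive at the basic estimate
\be\label{basic}
\sup_{0\le t\le T}\|z(t)\|_{L^1}\le C\|z_0\|_{L^1}.
\ee
For $z=u_x$ it gives $\|u_x(t)\|_{L^1}\le CV_0$. Since $u(t,-\infty)$
is constant, $\|u\|_\infty\le\|u_0\|_{L^\infty}+CV_0$. The third term
of \eqref{boot} is then bounded by \eqref{ut} and \eqref{vert}.

\smallskip
\emph{Step 3. Decay of $w$.}
We use the norm $\tn\cdot$ with weight $e^{\gamma t}$, where $\gamma$
is at most half the rate in Lemma \ref{hf}. Note that
$\|w(0)\|_{W^{1,1}}\le CV_0$. We have
\[
(\cL_0+\mu\Pi^2)w=w(0)\delta_{t=0}+\pa_xg_1+\pa_x^2g_2,\qquad
\tn{g_1}+\tn{g_2}\le C\delta\tn w .
\]
By Lemma \ref{green} with constant coefficients,
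\[
\tn{\Theta w}+\tn{\Theta w_x}+\sup_te^{\gamma t}\|\Theta w\|_{L^1}
\le CV_0+C\delta\tn w .
\]
The derivative $w_x$ solves \eqref{lin} along $u$. Its source is the
sum of $-\mu\Pi^2w_x$ and
\[
\pa_x\big[(A(\bar u)-A(u))\bar u_x+K*((B(\bar u)-B(u))\bar u_x)\big],
\]
and the latter has norm at most $C\delta(\tn w+\tn{w_x})$. We apply
Lemma \ref{hf}, absorb the term with $\mu$ as before, and use
$\|w-\Theta w\|_{L^1}\le C\|w_x\|_{L^1}$. The result is
\be\label{w}
\|w(t)\|_{W^{1,1}}\le Ce^{-\gamma t}V_0 .
\ee

\emph{Step 4. Smoothness of $\bar u$.}
By Steps 2 and 3, $\|\bar u_x\|_{L^1}\le CV_0$. For $k\le6$, the
function $\pa_x^k\bar u$ solves \eqref{lin} along $\bar u$, with a
source bounded in $L^\infty_tL^1_x$ by
$CV_0+C\delta\sup_t\|\bar u_x\|_{W^{5,1}}$. Its initial value and
$\Theta\pa_x^k\bar u$ have $L^1$ norm at most $CV_0$. Lemma \ref{hf}
gives
\be\label{smooth}
\|\bar u_x(t)\|_{W^{5,1}}\le CV_0 .
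\ee
This closes \eqref{boot}.

\subsection{Existence of Entropy Solutions in $BV$}
The functions $u^\nu$ are bounded in $BV(\R)$, and by \eqref{vis}
$u^\nu_t$ is bounded in $W^{-1,1}(\R)$, uniformly for
$t\le\delta/\nu$. Helly's theorem gives the compactness. Each limit
solves \eqref{sys}--\eqref{data} and satisfies the first two bounds in
\eqref{bounds}. The third then follows from the equation.

Next, $\|m\|_\infty\le C\delta\sup_{t,x}\int_t^{t+1}|u^\nu_x|\,ds$ and
$u^\nu_x=v-\cA^{-1}m$. By \eqref{vert}, $m$ is bounded in $L^\infty$
uniformly in $\nu$. By \eqref{ut}, so is $\phi^\nu=R*u^\nu_t+m$.
Equation \eqref{res} reads
$u^\nu_t+F(u^\nu)_x+\phi^\nu=\nu u^\nu_{xx}$, so $\phi^\nu$ converges
weakly-$*$ to $(K*G(u))_x$. We multiply by $D\mathsf S(u^\nu)$, which
converges strongly, and obtain \eqref{ent} in the limit. Theorem
\ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}

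The set $\mathcal D$ is convex. Given $u_0,v_0\in\mathcal D$, let
$u^{\nu,s}$ be the viscous solution for the data $su_0+(1-s)v_0$. Its
derivative with respect to $s$ solves \eqref{lin} along $u^{\nu,s}$.
Integrating \eqref{basic} over $0\le s\le1$, we get
\be\label{lipnu}
\|u^\nu(t)-v^\nu(t)\|_{L^1}\le C\|u_0-v_0\|_{L^1},\qquad
0\le t\le\delta/\nu .
\ee
Fix a sequence $\nu_k\to0$ and a free ultrafilter on the integers. For
each $u_0\in\mathcal D$, let $u$ be the limit of the precompact
sequence $u^{\nu_k}$ along this ultrafilter. It is the limit of a
subsequence, and \eqref{lip} follows from \eqref{lipnu}. The splitting
\eqref{split} follows by passing to the limit in \eqref{w} and
\eqref{smooth}. This proves Theorem \ref{thm2}.

We record one more property of $\bar u$. Apply Proposition
\ref{main}(a) to $z=\bar u_x$, use \eqref{ubar}, and let $\nu\to0$. For
every strip $\Omega\subset\{t\ge0\}$, we obtain
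\be\label{strip}
\int_\Omega|\bar u_t+\sigma\bar u_x|\le C_\sigma(T_1X_1+T_1^{3/2})^{1/2}.
\ee

\section{Proof of Theorem \ref{thm3}}

The scaling $(t,x)\to(t,x)/\ep$ turns $K_\ep$ into $K$ and preserves
$\mathcal D$. Hence Theorems \ref{thm1} and \ref{thm2} give the
solutions $u^\ep$, the uniform bounds, and the compactness. Let
$u^\ep\to u$ along a sequence. Then $K_\ep*G(u^\ep)\to\hat K(0)G(u)$ in
$L^1_{loc}$, so $u$ is a weak solution of \eqref{eq}.

Let $(t_0,x_0)$, $t_0>0$, be a point of approximate jump of $u$, with
states $u^\pm$ and speed $\sigma$. The jump belongs to some family $j$,
and we drop the index from $\lambda_j,\beta_j,l_j,r_j$. Let
$\mathsf u(s)$ be the $j$-th Hugoniot curve through $u^-$, parametrized
by $s=l\cdot(\mathsf u-u^-)$, and let $\sigma(s)$ be the shock speed.
Changing the signs of $l$ and $r$ if necessary, we have
$u^+=\mathsf u(s_0)$ with $s_0>0$. The Liu condition is
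\be\label{liu}
\sigma\le\sigma(s)\qquad\text{for }0<s<s_0 .
\ee
We fix such an $s$.

\smallskip
\emph{Step 1. A traveling wave inside the shock.}
Let $U_k$ be the smooth parts of the rescaled solutions, translated so
that $(t_0,x_0)/\ep_k$ becomes the origin. By a diagonal argument and
\eqref{split}, there are $N_k\to\infty$ such that $U_k(N_k\,\cdot)$
converges in $L^1_{loc}$ to the function equal to $u^\pm$ on
$\{\pm(x-\sigma t)>0\}$. Let $\theta_k\to0$ slowly. By \eqref{strip},
\[
\frac1{N_k}\int_0^{N_k}\!\int_{|x-\sigma t|\le\theta_kN_k}
|\pa_tU_k+\sigma\pa_xU_k|\,dx\,dt\longrightarrow0 .
\]
By averaging, we find $t_k$ and $x_k^-<x_k^+$ such that
$U_k(t_k+\cdot,x_k^\pm+\cdot)\to u^\pm$ locally uniformly and, for
every $N$,
\[
\int_{t_k-N}^{t_k+N}\int_{x_k^--N}^{x_k^++N}
|\pa_tU_k+\sigma\pa_xU_k|\,dx\,dt\longrightarrow0 .
\]
The smooth part satisfies
\[
\big(F(\bar u)+K*G(\bar u)-\sigma\bar u\big)_x
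=\mu\Pi^2w-(\bar u_t+\sigma\bar u_x),
\]
and $w$ decays exponentially. Choose $x_k\in(x_k^-,x_k^+)$ at which
$l\cdot U_k(t_k,\cdot)$ equals $l\cdot\mathsf u(s)$ and has nonnegative
derivative. A subsequence of $U_k(t_k+\cdot,x_k+\cdot)$ converges,
together with its $x$-derivative, to a traveling wave $V$ of speed
$\sigma$ on $\R^2$. This wave satisfies
\be\label{tw}
\begin{gathered}
F(V)+\int_0^\infty K(t')G(V(t-t'))\,dt'-\sigma V=f(u^-)-\sigma u^-,\\
l\cdot V(0,0)=l\cdot\mathsf u(s),\qquad l\cdot V_x(0,0)\ge0 .
\end{gathered}
\ee

\emph{Step 2. The direction of crossing.}
We now adapt to \eqref{tw} the link between profiles and the Liu
condition found by Majda--Pego \cite{MP}. Put $z=V-\mathsf u(s)$. Let
$\cM$ be the operator of case (V) whose coefficients are the averages
of $DF$ and $DG$ over the segment from $\mathsf u(s)$ to $V$. It
satisfies the hypotheses of Lemma \ref{green} with $\delta=C\delta_0$.
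By \eqref{tw},
\[
(\cM-\sigma)z=d,\qquad d=(\sigma-\sigma(s))(\mathsf u(s)-u^-).
\]
In particular $\cL z=0$. Cutting $z$ off far away and using the
weighted estimate \eqref{G}, we obtain $z=\cZ\Pi z$. For a small fixed
$\gamma'>0$, set
\[
|z|_k=\max_{i\le k}\ \sup_te^{-\gamma'|t|}|\pa_t^iz(t,0)| .
\]
Since $z$ is a function of $x-\sigma t$, the kernel bounds of Lemma
\ref{green} give $|z|_3\le C|z|_0$. On the line $x=0$ we therefore have
\[
(\cM_0-\lambda)z=d+g,\qquad|g|_3\le C\delta_0|z|_0 .
\]

For $\tau=i\omega$ and $\xi=-\omega/\lambda$, we have
$\tau+i\xi M=i\xi(M-\lambda)$. Recall the bounds preceding
\eqref{low}, and note that $M'(\tau)=O(|\tau|^{-2})$. It follows that,
on a thin strip around the imaginary axis, $(M(\tau)-\lambda)^{-1}$ is
$O(|\tau|)$ at infinity and is analytic except for a simple pole at
$0$. The residue is $\frac\lambda\beta\,r\otimes l$. We apply the
multipliers $\tau(M-\lambda)^{-1}$ and
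$(I-r\otimes l)(M-\lambda)^{-1}$. They are analytic on the strip, and
square integrable on vertical lines after division by $(1+\tau)^3$.
Hence
\[
\big|z_t-\tfrac\lambda\beta(l\cdot d)\,r\big|_0\le C|g|_3,\qquad
|z-(l\cdot z)r|_0\le C|d|+C|g|_3 .
\]
Since $l\cdot z(0,0)=0$, these bounds give $|z|_0\le C|d|$ for small
$\delta_0$. Using $z_x=-z_t/\sigma$ and
$|\sigma-\lambda|\le C\delta_0$, we conclude that
\[
0\le l\cdot z_x(0,0)=-\beta^{-1}l\cdot d+O(\delta_0|d|).
\]
But $l\cdot d=(\sigma-\sigma(s))s$ and $|d|\le C|l\cdot d|$. So
$l\cdot d\le0$ for small $\delta_0$, which is \eqref{liu}.

\smallskip
\emph{Step 3. Uniqueness of the limit.}
We use the following theorem of Bressan--De Lellis \cite{BDL}. Let a
weak solution of a strictly hyperbolic system be continuous in $L^1$
and take values in the domain of $S_t$, which contains all $L^1$
functions of sufficiently small total variation. If its shocks satisfy
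the Liu condition, then it is a trajectory of $S_t$.

If $u_0\in L^1$, then $u(t)\in L^1$, and the remaining hypotheses hold
by \eqref{bounds} and \eqref{liu}. Thus $u(t)=S_tu_0$, and the whole
family converges. Theorem \ref{thm3} is proved.

\medskip
We end by checking the assumptions in two cases. In both, the kernel is
assumed to satisfy (A1).

\emph{Scalar kernels.}
Let $G=F$ and $K=kI$, where $A_0$ has distinct nonzero real
eigenvalues. Suppose that the resolvent $r\not\equiv0$ of $k$ is
nonnegative, nonincreasing and integrable. Then $M=A_0/(1+\hat r)$. For
$\re\tau\ge0$ and $\tau\ne0$,
\[
\re\big(\tau\hat r(\tau)\big)
=\int_0^\infty(1-\re e^{-\tau t})\,|r'(t)|\,dt>0 .
\]
Thus $\tau(1+\hat r)+i\xi a_j\ne0$, which gives (A3). Moreover
$d_j=r(0)>0$ and $\beta_j=\lambda_j^2(1+\hat r(0))^{-1}\int tr(t)\,dt>0$.
For the prototype $k(t)=-(1-\alpha)e^{-t}$, $0<\alpha<1$, of
\cite{CC}, Theorem \ref{thm3} gives uniform $BV$ bounds and the zero
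relaxation limit for the quasilinear system of $2n$ equations
\[
u_t+(F(u)-v)_x=0,\qquad\ep v_t=(1-\alpha)F(u)-v,\qquad v(0)=0 .
\]

\emph{Viscoelasticity.}
In \eqref{visco}, let $k\not\equiv0$ be nonnegative and nonincreasing,
with $\psi'(0)>0$ and $\varphi'(0)>\psi'(0)\int k$. The eigenvalues of
$M(\tau)$ are $\pm E(\tau)^{1/2}$, where
$E=\varphi'(0)-\psi'(0)\hat k$. If $\re\tau\ge0$, then $\re E>0$. Also
$\im E$ has the same strict sign as $\im\tau$, because
$e^{-t\re\tau}k(t)$ is $C^1$ and nonincreasing. Hence
$\det(\tau+i\xi M)=\tau^2+\xi^2E$ vanishes only at the origin. Finally,
\[
\beta_j=\tfrac12\psi'(0)\int_0^\infty tk(t)\,dt>0,\qquad
d_j=\frac{\psi'(0)k(0)}{2\varphi'(0)}>0 .
\]
So Theorems \ref{thm1}--\ref{thm3} hold for \eqref{visco}, with no
convexity assumption and no further relation between $\varphi$ and
$\psi$. The limit is the elastic bar with stress
$\varphi-\psi\int k$.

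\begin{remark}
Unlike the scalar theory of \cite{CC}, our results require small data,
nonzero characteristic speeds and an exponentially fading kernel. For
fixed $\ep$ we obtain an $L^1$ stable family of vanishing viscosity
solutions, but we do not prove uniqueness among all entropy solutions.
The convergence in Theorem \ref{thm3} holds for every choice of the
vanishing viscosity limits $u^\ep$.
\end{remark}

\end{document}
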